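\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\D}{\mathcal D}
\newcommand{\m}{\mathbf m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Endpoint small cap decoupling for the moment curve in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove small cap decoupling for the moment curve in $\R^n$, $n\ge3$, at the critical exponent, with the optimal $\ell^q$ norm over the caps and with no $R^\e$ loss. It follows that Drury's restriction inequality holds for Weyl sums on the thickest slabs of the torus on which it can hold.
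\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the optimal form of small cap decoupling for the moment curve $\Gamma(t)=(t,t^2,\dots,t^n)$, $n\ge 3$. The result is easiest to state for exponential sums, so we start there. Write $e(t)=e^{2\pi it}$ and
\[ s=\tfrac12n(n+1),\qquad r=n(n-1)=2(s-n). \]
Let $H$ be an interval of length $N^{-\sigma}$. Demeter, Guth and Wang \cite[Conjecture 2.5]{DGW} predicted that
\begin{equation}\label{dgw}
\int_{[0,1]^{n-1}\times H}\Big|\sum_{k=1}^Na_ke(x\cdot\Gamma(k))\Big|^pdx\le C_\e N^\e\big[N^{\frac p2-\sigma}+N^{p-s}\big]
\end{equation}
when $a_k=1$, $H=[0,N^{-\sigma}]$ and $0\le\sigma\le n-1$. Guth and Maldague \cite{GM} proved \eqref{dgw} for $n=3$, all $H$ and all $|a_k|\le1$, following special cases in \cite{BI,DGW,Ju}. Maldague and Oh \cite{MO} extended the range to $\sigma\le\frac52$. Jeong and Oh \cite{JO} proved \eqref{dgw} for $n\ge4$ and $\sigma\le n$; see also \cite{Gl} for $n=4$. At the critical exponent $p=2s-2\sigma$, these works bound the $L^p$ norm of the sum by $C_\e N^{\e}N^{1-\frac{s+1}p}\|a\|_{\ell^p}$. We replace this by a smaller norm of the coefficients, and we remove the factor $N^\e$.

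\begin{theorem}\label{expsum}
Let $0<\sigma<n$ if $n\ge4$, and let $0<\sigma<\frac52$ if $n=3$. Put $p=2s-2\sigma$ and $\frac1q=1-\frac sp$. For all $N\ge 1$, all intervals $H$ of length $N^{-\sigma}$ and all $a_k\in\C$,
\[ \Big\|\sum_{k=1}^Na_ke(x\cdot\Gamma(k))\Big\|_{L^p([0,1]^{n-1}\times H)}\le C_{n,\sigma}\|a\|_{\ell^q}. \]
\end{theorem}

For example, when $n=3$ and $\sigma=2$, the eighth moment is at most $C(\sum|a_k|^4)^2$. Random signs show that $H$ cannot be longer, apart from a constant factor. The sequences $a=1_{[1,M]}$ with $N^{\sigma/n}\le M\le N$ are all extremal when $H=[0,N^{-\sigma}]$, because the sum has size $M$ on a box of volume $\sim M^{-s}$. The $\ell^p$ estimate is sharp only for $M\sim N$.

The exponents are those of Drury's theorem \cite{Dr}, which states that
\begin{equation}\label{drury}
\Big\|\int_\R g(t)e(x\cdot\Gamma(t))\,dt\Big\|_{L^p(\R^n)}\le C\|g\|_q\qquad\text{if }\ \tfrac1q=1-\tfrac sp,\quad p>s+1.
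\end{equation}
Theorem \ref{expsum} implies \eqref{drury} with the same $p$, by taking Riemann sums. Since \eqref{drury} fails at $p=s+1$ \cite{ACK}, the value $\sigma=\frac52$ has to be excluded when $n=3$.

We deduce Theorem \ref{expsum} from a decoupling inequality. For $R\ge1$ and $\b\ge\frac1n$, let
\[ \mathcal M^n(R^\b,R)=\Big\{\Gamma(t)+\sum_{j=2}^n\frac{b_j}{j!}\Gamma^{(j)}(t):\ t\in[0,1],\ \ |b_j|\le R^{-j\b}\ (j<n),\ \ |b_n|\le R^{-1}\Big\}. \]
The small caps $\g$ are the pieces on which $lR^{-\b}\le t<(l+1)R^{-\b}$, and $\widehat{f_\g}=1_\g\widehat f$. For $n=3$ these are the caps of \cite{GM}.

\begin{theorem}\label{main}
Let $\b>\frac1n$, with $\b<2$ if $n=3$. Put $p=p_\b=r+\frac2\b$ and $q=q_\b=\frac p{p-s}$. If $f$ is a Schwartz function and $\widehat f$ is supported in $\mathcal M^n(R^\b,R)$, then
\[ \|f\|_{L^p(\R^n)}\le C_{n,\b}\,R^{\b(\frac12-\frac1q)}\Big(\sum_\g\|f_\g\|_{L^p(\R^n)}^q\Big)^{\frac1q}. \]
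\end{theorem}

In $\R^3$ we have $p_\b=6+\frac2\b$ and $q_\b=1+3\b$. The critical case of the main theorem of \cite{GM} is the same inequality with $q=6+\frac2\b$ and an extra factor $C_\e R^\e$. The theorems of \cite{MO,JO} also have $q=p$ and this factor. We have not found the inequality in the literature for any $q<p$ when $n\ge3$, even with an $R^\e$ loss. For the parabola, $(\ell^q,L^p)$ small cap estimates were proved with a loss $R^\e$ in \cite{FGM} and with a logarithmic loss in \cite{Jo}. Estimates with no loss for canonical caps of hypersurfaces appear in \cite{L1,L2}. For Weyl sums on the whole torus above the critical exponent, see \cite{He,Wo}.

Theorem \ref{main} determines the decoupling exponent for every pair $(p,q)$.

\begin{corollary}\label{allpq}
Let $\b$ be as in Theorem \ref{main}, $2\le p\le\infty$ and $1\le q\le\infty$. The best constant in $\|f\|_p\le \mathrm{Dec}\cdot(\sum_\g\|f_\g\|_p^q)^{1/q}$ satisfies $\mathcal K\lesssim\mathrm{Dec}\lesssim_\e R^\e\mathcal K$, where
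\[ \mathcal K=1+R^{\b(\frac12-\frac1q)}+R^{\b(1-\frac1q-\frac r{2p})-\frac1p}+R^{(\b-\frac1n)(1-\frac1q-\frac r{2p})}. \]
Moreover $\mathrm{Dec}\sim\mathcal K$ if $(\frac1p,\frac1q)$ lies on or below the broken line through $(0,1)$, $(\frac1{p_\b},\frac1{q_\b})$, $(\frac12,\frac12)$. This includes all $q\ge p$.
\end{corollary}

The first two terms of $\mathcal K$ come from a single cap and from random signs. For the others, let $N=R^\b$ and add one wave packet of height $1$ through the origin for each of $M$ consecutive caps. Each packet has volume $\sim N^{r/2}R$, and the sum has size $M$ on a set of volume $\sim(N/M)^{r/2}\min((N/M)^n,R)$. The choices $M\sim N$ and $M\sim NR^{-1/n}$ give the third and fourth terms. The last three terms agree at $(p_\b,q_\b)$. In particular, the inequality of Theorem \ref{main} is false for every larger $p$ and for every smaller $q$.

One natural case remains open here. At $\b=\frac1n$ the caps are canonical and $(p,q)=(2s,2)$, and the inequality holds with a loss $R^\e$ by \cite{BDG}. Removing this loss would give the bound $O(N^s)$ for Vinogradov's mean value at the critical exponent. Our proof needs $\b>\frac1n$ and does not reach this case.

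Constants $C,c>0$, and those implicit in $\lesssim$ and $\sim$, may depend on $n$, the exponents, $\e$, and other parameters declared to be fixed. We write $X\lessapprox Y$ for $X\lesssim N^{C\e}Y$, where $\e>0$ is arbitrarily small and this $C$ does not depend on $\e$.

The consequences of Theorem \ref{main} are derived in \S\ref{cons}, and the proof is outlined in \S\ref{ideas}. In \S\ref{tools} we reformulate the problem on a slab and collect tools. The superlevel set estimates are proved in \S\ref{levels} and summed in \S\ref{summing}. The deep results we use are \eqref{drury} with $q=2$ and the theorem of \cite{BDG}. No earlier small cap theorem is needed.

\subsection{Consequences of Theorem \ref{main}}\label{cons}

Let $N\in[R^\b,2R^\b)$ be a power of $2$, and round each $lR^{-\b}$ down to a point $t_\g\in N^{-1}\Z\cap[0,1)$. Different caps get different points. By Taylor's formula, $\g$ is contained in the box
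\begin{equation}\label{box}
\Big\{\Gamma(t_\g)+\sum_{j=1}^n\frac{b_j}{j!}\Gamma^{(j)}(t_\g):\ |b_j|\le CN^{-j}\ (j<n),\ \ |b_n|\le CR^{-1}\Big\}.
\end{equation}
We will prove Theorem \ref{main} for $f=\sum f_\g$ with arbitrary $f_\g\in L^p$ whose Fourier supports lie in these boxes. Here there is one box for each point of $N^{-1}\Z\cap[0,1)$, and $C$ is any fixed constant. Note that $R\sim N^{(p-r)/2}$ and $R^{\b(\frac12-\frac1q)}\sim(N^n/R)^{1/p}$.

Throughout, $\chi$ is a Schwartz function on $\R$ with $|\chi|\ge1$ on $[-1,1]$ and with $\widehat\chi$ supported in $[-1,1]$.

\begin{proof}[Theorem \ref{main} implies Theorem \ref{expsum}]
After adding zero coefficients and splitting $H$ into $O(1)$ pieces, we may assume that $N$ is a power of $2$ and that $0\le k<N$. Take $R=N^{n-\sigma}$ and $\b=\frac1{n-\sigma}$, and let $y$ be the center of $N^nH$. Apply Theorem \ref{main} to the functions
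\[ a_ke(x\cdot\Gamma(k/N))\,\chi\Big(\frac{x_n-y}R\Big)\prod_{j<n}\chi\Big(\frac{x_j}{N^n}\Big). \]
By periodicity and scaling, the average of $|\sum a_ke(x\cdot\Gamma(k))|^p$ over $[0,1]^{n-1}\times H$ is $\lesssim(N^n/R)\|a\|_q^p=|H|^{-1}\|a\|_q^p$.
\end{proof}

\begin{proof}[Theorem \ref{main} implies Corollary \ref{allpq}]
The lower bounds were explained above. We may interpolate upper bounds, by applying the Riesz--Thorin theorem to $(g_\g)\mapsto\sum\Pi_\g g_\g$, where $\Pi_\g$ is a smooth Fourier cutoff to the box \eqref{box}. Use the coordinates $(\frac1p,\frac1q)$, and put
\[ O=(0,1),\qquad P=(\tfrac1{p_\b},\tfrac1{q_\b}),\qquad L=(\tfrac1r,\tfrac12),\qquad Z=(\tfrac12,\tfrac12). \]
The constant is $O(1)$ at $O$ and $Z$. It is $O_\e(R^\e)$ at $L$, by decoupling in $\R^{n-1}$ for each fixed $x_n$. Interpolation gives the third term of $\mathcal K$ on $OP$ and the second term on $PZ$, with no loss. With a loss $R^\e$, it gives the fourth term on the triangle $OPL$, the second on $PL\cup LZ$, and the first on $OL\cup LZ$. Increasing $\frac1q$ costs nothing, and decreasing it by $t$ costs $N^t$ by H\"older's inequality. This covers the remaining points.
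\end{proof}

\subsection{Ideas behind the proof of Theorem \ref{main}}\label{ideas}

Suppose that $M$ of the $N$ functions $f_\g$ are nonzero and that $|f_\g|\le1$. A high/low argument bounds the set $\{|f|>\a\}$ with the correct dependence on $M$ and a loss $N^\e$. It follows the scheme of \cite{GMW,GM}: prune large wave packets, apply a local multilinear estimate, and treat the high part of a square function by decoupling for a cone. The resulting bound has a power of $N$ to spare, except in two situations. In the first, $M$ is near $N$ and $\a$ is near $M^{1/2}$. There it is enough to decouple at a coarse scale.

In the second situation $\a$ is near $M$, and this is where the main new argument is needed. Two points $z,y$ lie in a common wave packet of frequency $\Gamma(t)$ when the polynomial $(z-y)\cdot\Gamma'(t)$ is small. If $z$ and $y$ are far apart, the sublevel sets of this polynomial must grow with the level. So $z$ and $y$ share many more of the large wave packets, which belong to the caps $\g$, than of the smaller ones, which belong to unions of $L$ caps. We use this to select clusters of points which share almost none of the smaller packets (Lemma \ref{select}). Decoupling is then needed only for $L$ caps at a time, and $L$ is a power of $N/\a$. The use of well separated cubes is in the spirit of Tao's $\e$-removal lemma \cite{Tao}.

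This leaves a loss $(N/\a)^\e$, which is too large when $M\ll N$. To remove it, we show that intervals of $M$ caps which are far apart have almost disjoint superlevel sets, and that there is a gain unless the nonzero $f_\g$ concentrate in a few such intervals.

\section{Tools for the high/low argument on a slab}\label{tools}

Fix $p$ and $q$ as in Theorem \ref{main}, so that $\max(r,s+1)<p<2s$ and $q<p$. Also fix $p_0$ and $p_1$ with
\[ \max(r,s+1)<p_0<p_1<\min(p,r+2),\qquad\text{and put}\quad\eta=p_0-s-1>0. \]
Scales such as $N,K,k,L,B$ are powers of $2$. Let $\D_K$ be the set of dyadic subintervals of $[0,1]$ of length $1/K$. The letters $I,J,\tau,\theta,\g$ denote dyadic intervals, and $t_I$ is the left endpoint of $I$. From now on a \emph{cap} $\g$ is an element of $\D_N$.

A \emph{slab} of thickness $R$ is a set $S=\{y\le x_n\le y+R\}$. For a function $F\ge0$ and a set $X$, put
\[ \la F\ra_R=\sup_S\int_SF,\qquad \m_R(X)=\sup_S|X\cap S|, \]
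where $S$ runs over the slabs of thickness $R$. Let $P_x(t)=x\cdot\Gamma(t)$ and $\pi_\g x=(P_x^{(j)}(t_\g)/j!)_{j=1}^{n-1}$. On each hyperplane $\{x_n=y\}$, the map $\pi_\g$ is a measure preserving bijection onto $\R^{n-1}$. We will see in \S\ref{last} that Theorem \ref{main} follows from the next statement.

\begin{theorem}\label{slab}
For $\g\in\D_N$, let $a_\g\in L^p(\R^{n-1})$ have Fourier support in $\prod_{j<n}[-CN^{-j},CN^{-j}]$. If $S$ is a slab of thickness $R\sim N^{(p-r)/2}$, then
\[ \Big\|\sum_\g e(P_x(t_\g))\,a_\g(\pi_\g x)\Big\|_{L^p(S)}\lesssim N^{\frac np}\Big(\sum_\g\|a_\g\|_p^q\Big)^{\frac1q}. \]
\end{theorem}

\subsection{Wave packets, weights and pruning}

Define the norm $|x|_I=|I|\sup_I|P_x'|$. It is comparable to $\max_{1\le j\le n}|I|^j|P_x^{(j)}(t_I)|$. Hence its unit ball has volume $\sim|I|^{-s}$ and lies in $\{|x_n|\lesssim|I|^{-n}\}$. We also have $|x|_I\lesssim|I||x|$, and $|x|_J\le\frac{|J|}{|I|}|x|_I$ for $J\subset I$.

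\begin{definition}
A bounded continuous function is \emph{adapted to $I$} if its Fourier support lies in
\[ \{\xi:\ |(\xi-\Gamma(t_I))\cdot x|\le C|x|_I\ \text{ for all }x\}. \]
A \emph{normalized family} consists of functions $f_\g$ adapted to $\g\in\D_N$, with $|f_\g|\le1$ and with $\int_{\{x_n=y\}}|f_\g|^2\le W_\g$ for every $y$. A cap is \emph{active} if $f_\g\ne0$. We write $f_I=\sum_{\g\subset I}f_\g$, $W_I=\sum_{\g\subset I}W_\g$ and $N_I=N|I|$, and $M_I$ is the number of active caps in $I$. Finally $f=f_{[0,1]}$ and $W=W_{[0,1]}$, and $M\ge1$ denotes an upper bound for the number of active caps.
\end{definition}

The constant $C$ will be increased a bounded number of times. A function adapted to $J\subset I$ is adapted to $I$. Multiplication by $\chi((x_n-y)/R)$ preserves adaptedness to $I$ when $R\ge|I|^{-n}$.

To \emph{rescale} $I$ to $[0,1]$, multiply by $e(-P_x(t_I))$ and use the variable $y$ defined by $P_y(t)=P_x(t_I+|I|t)-P_x(t_I)$. This turns $(f_\g)_{\g\subset I}$ into a normalized family with $N_I$ caps. It multiplies volumes by $|I|^s$, thicknesses of slabs by $|I|^n$, and each $W_\g$ by $|I|^{s-n}$.

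Let $D=10n^2$. Call $u\ge0$ \emph{$I$-regular} if $u(y)\le(1+|x-y|_I)^Du(x)$ for all $x,y$. Let $w_I=c|I|^s(1+|\cdot|_I)^{-D}$ have integral $1$. For $F_I$ adapted to $I$, put
\[ F_I^*=(|F_I|^2*w_I)^{1/2}. \]
Then $(F_I^*)^2$ is $I$-regular, and $|F_I|\lesssim F_I^*$ by the usual reproducing formula. We also have
\begin{equation}\label{ww}
w_I*w_J\lesssim w_J\qquad\text{for }J\subset I.
\end{equation}
This is clear where $|x|_J\le2$. Elsewhere, $w_J(x-y)\lesssim w_J(x)$ if $|y|_J\le\frac12|x|_J$, and $w_I(y)\lesssim w_J(x)$ for all other $y$, because $D\ge s$.

Fix a Schwartz function $\phi\ge0$ with integral $1$ and compact Fourier support. Let $\phi_I$ be the $L^1$-normalized copy of $\phi$ in the rescaled variable of $I$. If $F$ is adapted to $I$, then so is the pruned function $F\cdot(1_\Omega*\phi_I)$, for any measurable set $\Omega$. If $u$ is $I$-regular and $a>0$, the definition of regularity gives
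\begin{equation}\label{cut}
u*\phi_I\sim u,\qquad 1_{\{u\le a\}}*\phi_I\lesssim a/u,\qquad 1_{\{u>a\}}*\phi_I\lesssim u/a.
\end{equation}

\subsection{Decoupling with weights}

\begin{theorem}[Bourgain--Demeter--Guth \cite{BDG}; see also \cite{GLYZ}]\label{bdg}
Let $m\ge2$ and $\rho=m(m+1)$. If $F_I\in L^\rho(\R^m)$ is adapted to $I$ for each $I\in\D_K$, then $\|\sum F_I\|_\rho\lesssim_\e K^\e(\sum\|F_I\|_\rho^2)^{1/2}$.
\end{theorem}

Any fixed constant in the definition of adaptedness is allowed here, as one sees by splitting $\D_K$ into well separated families and enlarging the intervals. The restriction of an adapted function to $\{x_n=y\}$ is adapted in $\R^{n-1}$. So for a normalized family and any $R>0$, orthogonality and Theorem \ref{bdg} with $m=n-1$ give
\begin{equation}\label{hyp}
\la|f_I|^2\ra_R\lesssim RW_I,\qquad \la|f_I|^r\ra_R\lesssim RN_I^\e M_I^{\frac r2-1}W_I.
\end{equation}
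By Jensen's inequality, the same bounds hold for $f_I^*$.

The next lemma is a refined decoupling inequality in the sense of \cite{GIOW}. Weighted formulations appear in \cite{CLPY}, and in \cite{L2}, where each cap also carries its own weight. The proof uses the iteration of Pramanik and Seeger \cite{PS}. Let $\mathcal P$ be the space of real polynomials of degree at most $m$, and let $\|Q\|_I=\sup_I|Q|$. Frequencies on $\mathcal P$ are linear functionals $\xi$.

\begin{lemma}\label{wdec}
Fix $C_0\ge1$ and let $\rho=m(m+1)$. For $\tau$ in a subset of $\D_K$, let $G_\tau$ be a bounded function on $\mathcal P$ with Fourier support in
\[ \{\xi:\ |\xi(1)|\ge C_0^{-1},\ \ |\xi(Q)|\le C_0\|Q\|_\tau\text{ for all }Q\}. \]
Let $u_\tau>0$ satisfy $u_\tau(Q')\le C_0(1+\|Q-Q'\|_\tau)^Du_\tau(Q)$. Then
\[ \int\Big|\sum_\tau G_\tau\Big|^\rho\Big(\sum_\tau u_\tau\Big)^{1-\frac\rho2}\lesssim K^\e\sum_\tau\int|G_\tau|^\rho u_\tau^{1-\frac\rho2}. \]
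\end{lemma}

\begin{proof}
Let $b$ be a large power of $2$ and $T=b^m$. We make two reductions, each of which costs a constant depending on $b$. First, replace $u_\tau(Q)$ by $\sup_{Q'}u_\tau(Q')(1+\|Q-Q'\|_\tau/T)^{-D}$. The sums $u_I=\sum_{\tau\subset I}u_\tau$ then satisfy
\begin{equation}\label{slow}
u_I(Q')\le(1+\|Q-Q'\|_I/T)^Du_I(Q).
\end{equation}
Second, a smooth cutoff in $\xi(1)$ is a convolution along the constant polynomials with a Schwartz kernel, so it is bounded on the weighted spaces on the right. We may therefore assume that $|\xi(1)-\lambda|\le1/T$ on all the Fourier supports, where $C_0^{-1}\le|\lambda|\le C_0$.

Let $G_I=\sum_{\tau\subset I}G_\tau$. Take $I$ with $|I|\ge b/K$ and divide it into $b$ equal intervals $J$. By an affine change of $t$, assume that $I=[0,1]$. Write $Q=y_0+P_y$ with $y\in\R^m$. Let $\psi\neq0$ be a fixed Schwartz function on $\mathcal P$ with Fourier support in $\{\xi:|\xi(Q)|\le\|Q\|_I\text{ for all }Q\}$, and put $\psi_Z(Q)=\psi((Q-Z)/T)$. On the Fourier support of $\psi_ZG_J$,
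\[ |\xi(P_y)-\lambda P_y(t_J)|\le C_0\|P_y-P_y(t_J)\|_J+\tfrac2T\|P_y\|_I\lesssim|y|_J, \]
because $\|P_y\|_I\lesssim b^m|y|_J$. So for each $y_0$, after a dilation by $\lambda$, the function $\psi_ZG_J$ is adapted to $J$, with a constant independent of $b$. Apply Theorem \ref{bdg} in $y$, Minkowski's inequality in $y_0$, and H\"older's inequality in $J$. This gives
\[ u_I(Z)^{1-\frac\rho2}\|\psi_ZG_I\|_\rho^\rho\le C_\e b^{\e/2}\sum_Ju_J(Z)^{1-\frac\rho2}\|\psi_ZG_J\|_\rho^\rho. \]
Integrating in $Z$ and using \eqref{slow}, we get
\[ \int|G_I|^\rho u_I^{1-\frac\rho2}\le C_\e'b^{\e/2}\sum_J\int|G_J|^\rho u_J^{1-\frac\rho2}, \]
with $C'_\e$ independent of $b$. Choose $b$ with $C_\e'\le b^{\e/2}$ and iterate. When fewer than $b$ intervals $\tau$ remain in $I$, finish with H\"older's inequality.
\end{proof}

We use two special cases. Let $R\ge K^n$, let $u_\tau$ be $\tau$-regular for $\tau\in\D_K$, and put $g=\sum u_\tau$. Terms with $u_\tau=0$ are omitted. If $F_\tau$ is adapted to $\tau$ and $|F_\tau|^2\lesssim u_\tau$, then
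\begin{equation}\label{W1}
\Big\la\Big|\sum F_\tau\Big|^{2s}g^{1-s}\Big\ra_R\lesssim K^\e\sum\la u_\tau\ra_R.
\end{equation}
To see this, take $m=n$ and $G_\tau(y_0+P_x)=e(y_0)\chi(y_0/Y)\chi((x_n-y)/R)F_\tau(x)$ with $Y$ very large. The hypotheses of Lemma \ref{wdec} hold because $|x|_\tau\lesssim\|y_0+P_x\|_\tau$.

Next, suppose that $|G_\tau|\lesssim u_\tau$, and that $|\xi_1|\gtrsim1/K$ and $|\xi\cdot x|\lesssim|x|_\tau$ for all $x$ and all $\xi$ in the Fourier support of $G_\tau$. Then
\begin{equation}\label{W2}
\Big\la\Big|\sum G_\tau\Big|^{r}g^{1-\frac r2}\Big\ra_R\lesssim K^\e\sum\la u_\tau^{\frac r2+1}\ra_R.
\end{equation}
Here we take $m=n-1$, identify $x$ with $Q=P_x'/K$, and again multiply by $\chi((x_n-y)/R)$.

\subsection{Low and high lemmas for truncated square functions}

For a normalized family and $h>0$, put
\[ u_\tau=\min(h,f_\tau^*)^2,\qquad g_K^h=\sum_{\tau\in\D_K}u_\tau. \]
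Each $u_\tau$ is $\tau$-regular.

\begin{lemma}[Low lemma]\label{low}
Fix a power of two $b\ge2$. If $bK\le N$, then $g_K^h\le C_1(g_{bK}^h+|\sum_{\tau\in\D_K}G_\tau|)$, where the $G_\tau$ are as in \eqref{W2} and $C_1\ge1$ does not depend on $b$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a Schwartz function with $\widehat\zeta=1$ on $[-1,1]$, and let $\omega$ be the measure $(bK)^{-1}\zeta(x_1/bK)dx_1$ on the $x_1$-axis. The functions $G_\tau=u_\tau*\phi_\tau-u_\tau*\phi_\tau*\omega$ satisfy the hypotheses of \eqref{W2}, with constants depending on $b$. By \eqref{cut}, it remains to bound $u_\tau*|\omega|$. Local $L^2$ orthogonality in $x_1$ gives $|f_\tau|^2*|\omega|\lesssim\sum(f_{\tau'}^*)^2$, where $\tau'$ runs over the elements of $\D_{bK}$ inside $\tau$. Convolve this with $w_\tau$ and use \eqref{ww}. The result is
\[ u_\tau*|\omega|\lesssim\min\Big(h^2,\sum(f^*_{\tau'})^2\Big)\le\sum u_{\tau'}. \qedhere\]
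\end{proof}

\begin{lemma}[High lemma]\label{high}
Let $R=K_0^n$ with $K_0\le N$. Suppose that $M_\theta\le M_1$ for all $\theta\in\D_{K_0}$. If $\Lambda\ge C_\e N^\e M$, then
\[ \m_R\{g_{K_0}^h>\Lambda\}\lessapprox\Lambda^{-\frac r2-1}h^{r+2-p_0}M_1^\eta N^nW. \]
\end{lemma}

\begin{proof}
Choose $b$ with $2C_1\le b^\e$, and consider the scales $K=K_0b^j\le N$. At the last of them, $g_K^h\le\sum M_\tau^2\le bM$. So if $g^h_{K_0}(x)>\Lambda$, there is a first $K$ with $g^h_{bK}(x)<g_K^h(x)/(2C_1)$. For this $K$, Lemma \ref{low} gives
\[ \Big|\sum G_\tau(x)\Big|\gtrsim g_K^h(x)\ge N^{-\e}\Lambda. \]
By \eqref{W2} on slabs of thickness $K^n\ge R$, the points with a given $K$ contribute $\lessapprox\Lambda^{-\frac r2-1}\sum_\tau\la u_\tau^{\frac r2+1}\ra_{K^n}$. Since $f^*_\tau\le M_\tau$, we have $u_\tau^{\frac r2+1}\le h^{r+2-p_0}M_\tau^{p_0-r}(f_\tau^*)^r$. Hence \eqref{hyp} gives
\[ \la u_\tau^{\frac r2+1}\ra_{K^n}\lessapprox h^{r+2-p_0}K^nM_\tau^{n+\eta}W_\tau\le h^{r+2-p_0}N^nM_1^\eta W_\tau. \]
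Now sum over $\tau$ and over the $O(\log N)$ scales.
\end{proof}

\subsection{Local restriction estimates}

Fix a large power of two $B$. We say that $F_I$ is \emph{$\a$-broad at $x$} if there are $n$ distinct, pairwise nonadjacent intervals $J\subset I$ of length $|I|/B$ with $|F_J(x)|>\a$. As in \cite{BG}, we have the alternative
\begin{equation}\label{bn}
|F_I(x)|>\a\ \Longrightarrow\ F_I\text{ is $\tfrac\a{2B}$-broad at $x$, or }|F_J(x)|>\tfrac\a{4n}\text{ for some $J\subset I$ with }|J|=\tfrac{|I|}B.
\end{equation}
Indeed, if the first option fails, then fewer than $2n$ of the $|F_J(x)|$ exceed $\frac\a{2B}$.

\begin{lemma}\label{local}
Let $k\ge B$. For $I\in\D_k$, let $F_I$ be adapted to $I$, and suppose that $|F_I|^2\lesssim u_I$ where $u_I$ is $I$-regular. Put $F=\sum F_I$ and $g=\sum u_I$. Let $Q$ be a cube of side $k$, let $z\in Q$, and let $E\subset Q$ be $1$-separated.
\begin{enumerate}
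\item[(a)] If $|F|>\a$ on $E$, then $\#E\lesssim(kg(z)/\a^2)^s$.
\item[(b)] If $F$ is $\a$-broad on $E$, then $\#E\lesssim(kg(z)/\a^2)^b$ for each fixed $b\ge n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_I=F_I\prod_j\chi((x_j-z_j)/k)$. Its Fourier support is within $O(1/k)$ of $\Gamma(t_I)$, and $\|G_I\|_2^2\lesssim k^nu_I(z)$. So every sum $G$ of some of the $G_I$ satisfies $\|G\|_2^2\lesssim k^ng(z)$. Write the Fourier support of $G$ as a union of curves $\Gamma+(0,\zeta)$ with $|\zeta|\lesssim1/k$. Then \eqref{drury} with $q=2$ gives
\[ \|G\|_{2s}^2\lesssim k^{1-n}\|G\|_2^2\lesssim kg(z). \]
On a product of $n$ separated intervals, the map $(t_i)\mapsto\sum\Gamma(t_i)$ is injective and has Jacobian $\gtrsim1$. So for nonadjacent $J_1,\dots,J_n\in\D_B$, the indicator functions of the $O(1/k)$-neighborhoods of the arcs $\Gamma(J_i)$ have convolution $O(k^{-n(n-1)})$. (This is trivial if $k\lesssim B$.) Plancherel's theorem and the Cauchy--Schwarz inequality now give
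\[ \Big\|\prod G_{J_i}\Big\|_2^2\lesssim k^{-n(n-1)}\prod\|G_{J_i}\|_2^2\lesssim(kg(z))^n. \]
All these functions have Fourier support in a fixed ball, so their $\ell^\rho(E)$ norms are controlled by their $L^\rho$ norms. This proves (a), and it proves (b) for $b=n$. If $E\ne\emptyset$ then $\a^2\lesssim kg(z)$, so the exponent may be increased.
\end{proof}

\subsection{Clusters of points which share few wave packets}

For a finite set $E\subset\R^n$, define the $\g$-regular functions
\[ \nu_\g(x)=\sum_{y\in E}(1+|x-y|_\g)^{-n-1}. \]
Thus $\nu_\g(x)$ is a weighted count of the points of $E$ in the wave packet through $x$.

\begin{lemma}[Selection lemma]\label{select}
Let $N\ge B$, $V\ge2$ and $\mu\ge1$. Let $E$ be finite and $1$-separated. Suppose that $F_\g$ is adapted to $\g$, that $|F_\g|\le\min(1,\mu/\nu_\g)$, and that $\sum_\g|F_\g|>N/V$ on $E$. Then there exist a scale $k$ with $B\le k\le N$ and $N/k\le(V\mu)^{C_\e}$, a set $Z\subset E$, cubes $Q_z\ni z$ of side $k$ for $z\in Z$, and sets $Z_I\subset Z$ for $I\in\D_k$, such that:
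\begin{enumerate}
\item[(i)] $\#E\lesssim(V\mu)^\e\sum_{z\in Z}\#(E\cap Q_z)$;
\item[(ii)] each unit ball of the norm $|\cdot|_I$ contains $O(1)$ points of $Z_I$;
\item[(iii)] for each $z\in Z$, we have $\sum_{I:\,z\notin Z_I}|F_I|\le N/(2V)$ on $Q_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_0\sim(C_*V^4\mu)^n$ be a power of $2$, where $C_*$ is a large constant. Put $L_i=L_0^{2^i}$ for $0\le i\le i_0=\lceil1/\e\rceil$. If $N\le BL_{i_0}$, we can take $k=B$ and $Z=Z_I=E$. So assume that $N>BL_{i_0}$.

\smallskip\noindent\underline{Step 1: choosing the cubes.}
Let $Q_i(x)$ be the dyadic cube of side $N/L_i$ containing $x$. For $x\in E$, some $\g$ has $|F_\g(x)|>1/V$, and therefore $\#(E\cap Q_0(x))\lesssim\nu_\g(x)<V\mu$. It follows that for some $1\le i\le i_0$,
\[ \#(E\cap Q_{i-1}(x))\lesssim(V\mu)^\e\,\#(E\cap Q_i(x)). \]
Fix an $i$ which works for at least $\#E/i_0$ points $x$. Among their cubes $Q_{i-1}(x)$, choose a pairwise nonadjacent family containing $\gtrsim\#E$ points of $E$. Let $Z$ consist of one such point $x$ from each chosen cube. Put $Q_z=Q_i(z)$, $L=L_i$ and $k=N/L$. Then (i) holds, and distinct points of $Z$ are at least $kL^{1/2}$ apart.

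Say that $z\in Z$ \emph{shares} $I\in\D_k$ if $|z-y|_I\le1$ for some other $y\in Z$. Let $Z_I$ be the set of those $z$ which do not share $I$. Then (ii) holds. To prove (iii), fix $z\in Z$, and let $\kappa=c/V$ with $c$ small.

\smallskip\noindent\underline{Step 2: light and thin intervals.}
We have $|F_\g(z-y)|\le\mu(1+|y|_I)^{n+1}/\nu_\g(z)$ for $\g\subset I$. Hence
\[ F_I^*(z)\le\sum_{\g\subset I}\min(1,C\mu/\nu_\g(z)). \]
Let $\Sigma$ be the union of the caps with $\nu_\g(z)\le2C\mu/\kappa$. Call $I$ \emph{light} if $F_I^*(z)\le\kappa L$. If $I$ is not light, the last display shows that $|\Sigma\cap I|\ge\frac\kappa2|I|$. Call $I$ \emph{thin} if it lies in a dyadic interval $J\subset[0,1]$ with $|\Sigma\cap J|<\kappa^2|J|$. Summing over the maximal such $J$, we see that the thin intervals which are not light have total length at most $2\kappa$.

\smallskip\noindent\underline{Step 3: shared intervals.}
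Fix $y\in Z\setminus\{z\}$ and let $P=P'_{z-y}$. This polynomial has degree less than $n$, and $\sup_{[0,1]}|P|\gtrsim kL^{1/2}$. The condition $|z-y|_I\le1$ says that $I$ lies in $\{t\in[0,1]:|P(t)|\le k\}$. This set has at most $n$ components. Let $X$ be a component containing an interval $I\in\D_k$ which is not thin. By Lagrange interpolation on $X$,
\begin{equation}\label{growth}
|P(t)|\lesssim k\big(1+\operatorname{dist}(t,X)/|X|\big)^{n-1}.
\end{equation}
In particular $|X|\lesssim L^{-1/(2n)}$. Put $\rho=c'L^{1/(2n)}$, with $c'$ so small that $\rho|X|\le1$. If $C_*$ is large then $\rho\ge2$, so there is a dyadic interval $J\supset I$ with $\frac12\rho|X|<|J|\le\rho|X|$. By \eqref{growth} we have $|P|\le kL=N$ on $J$, so $|z-y|_\g\le1$ for every $\g\subset J$. Since $I$ is not thin,
\[ |X|\le\frac{2|\Sigma\cap J|}{\rho\kappa^2}\le\frac2{\rho\kappa^2N}\,\#\{\g\subset\Sigma:\ |z-y|_\g\le1\}. \]
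Now sum over $X$ and $y$. The shared intervals which are not thin have total length
\[ \lesssim\frac1{\rho\kappa^2N}\sum_{\g\subset\Sigma}\nu_\g(z)\lesssim\frac\mu{\rho\kappa^3}. \]
Since $L\ge L_0^2$, we have $\rho\gtrsim C_*V^4\mu$. So this length is at most $\kappa$ when $C_*$ is large.

On $Q_z$ we have $|F_I|\lesssim F_I^*(z)$, so the light intervals contribute $O(\kappa N)$ to the sum in (iii). The other shared intervals have total length at most $3\kappa$, so they contribute at most $3\kappa N$. This proves (iii).
\end{proof}

\section{Superlevel set versions of Theorem \ref{slab}}\label{levels}

In this section $(f_\g)$ is a normalized family. To prove Theorem \ref{slab} we may assume that $N$ is large and that $R=K_0^n\sim N^{(p-r)/2}$, with $K_0$ a power of $2$. Both $K_0$ and $N^n/R\sim N^{s-p/2}$ are then comparable to positive powers of $N$. The letter $\theta$ denotes an element of $\D_{K_0}$. The particular size of $R$ plays no role in Propositions \ref{mid} and \ref{top}.

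\subsection{Small and intermediate values of $\a$}

\begin{proposition}\label{mid}
For any $K_0\le N$ and $\a\ge1$,
\[ \m_R\{|f|>\a\}\lessappr\ \big(RM^{s-1}\a^{-2s}+N^nM^\eta\a^{-p_0}\big)W. \]
\end{proposition}

\begin{proof}
By splitting the family into $O(\log N)$ parts, we may assume that every nonzero $M_\theta$ lies in $(M_1/2,M_1]$. Choose $B$ with $4n\le B^\e$ and iterate \eqref{bn}. If $|f(x)|>\a$, then for some $\a'\sim N^{-\e}\a$ one of two things happens: $|f_\theta(x)|>\a'$ for some $\theta$, or $f_I$ is $\a'$-broad at $x$ for some $I$ with $|I|\ge B/K_0$.

In the first case $\a'<M_\theta\le N/K_0$. By \eqref{hyp}, the contribution of $\theta$ is
\[ \lessapprox RM_\theta^{\frac r2-1}\a^{-r}W_\theta\lessapprox RM_\theta^{n+\eta}\a^{-p_0}W_\theta\le N^nM^\eta\a^{-p_0}W_\theta. \]

In the second case it is enough to prove the asserted bound for each $I$ with $W_I$ in place of $W$. That bound is invariant under rescaling, with $M$ unchanged. So we may take $I=[0,1]$ and write $\a$ for $\a'$. In error factors and in the range of $h$ below, $N$ keeps its original value.

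For dyadic $N^{-3}\le h\le N$, put $f_\theta^h=f_\theta\cdot(1_{\{f_\theta^*\le h\}}*\phi_\theta)$, $f^h=\sum f_\theta^h$ and $g^h=g^h_{K_0}$. Then $f^N=f$. By \eqref{cut},
\[ |f_\theta^h|\lesssim\min(h,f_\theta^*),\qquad \sum_\theta|f_\theta^h-f_\theta^{h/2}|\lesssim g^h/h. \]
Suppose that $f$ is $\a$-broad at $x$. Some $h$ satisfies $g^h(x)\ge N^{-\e}\a h$, since otherwise these bounds would give $\sum|f_\theta(x)|<\a$. Take the largest such $h$. Then $\sum|f_\theta(x)-f^h_\theta(x)|\le\a/2$, so $f^h$ is $\frac\a2$-broad at $x$. Since $g^h\le2h^2M/M_1$, we also have $M_1/h\lessapprox M/\a$. At a logarithmic cost, fix $h$ and the dyadic size $\Lambda\gtrsim N^{-\e}\a h$ of $g^h(x)$.

\smallskip\noindent\underline{Case 1: $\Lambda\le N^{2\e}M$.}
Apply \eqref{W1} to $f_J^h$ for each $J\in\D_B$, and use \eqref{hyp}. These points contribute $\lessapprox RM^{s-1}\a^{-2s}W$.

\smallskip\noindent\underline{Case 2: $\Lambda>N^{2\e}M$.}
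Cover these points by disjoint cubes of side $K_0\le R$. On each cube $g^h\sim\Lambda$, and by Lemma \ref{local}(b) the points occupy a fraction $O((\Lambda/\a^2)^n)$ of it. By Lemma \ref{high}, and because $n-\frac r2-1<0$, their contribution is
\[ \lessapprox\a^{-2n}\Lambda^{n-\frac r2-1}h^{r+2-p_0}M_1^\eta N^nW\lessapprox\a^{-s-1}(M_1/h)^\eta N^nW\lessapprox N^nM^\eta\a^{-p_0}W.\qedhere \]
\end{proof}

\begin{proposition}\label{bottom}
Let $R\sim N^{(p-r)/2}$, $M\le N$ and $\a=\lambda M^{1/2}>0$. Then
\[ \a^p\,\m_R\{|f|>\a\}\lesssim N^nW\Big[M^{p-s-1}\Big(\frac MN\Big)^c\min(\lambda,\lambda^{-1})^c+N^\e M^\eta\a^{p-p_0}\Big]. \]
\end{proposition}

\begin{proof}
Note that $RM^{\frac p2-1}\sim N^nM^{p-s-1}(M/N)^{s-\frac p2}$. For $\lambda\le1$ the claim follows from the $L^2$ bound in \eqref{hyp}. Let $\lambda\ge1$, and let $K$ be the least power of $2$ with $K\ge\lambda^{2s}N/M$. If $K>K_0$, then $\lambda N/M\gtrsim N^c$, and the claim follows from Proposition \ref{mid}. If $K\le K_0$, it is enough to show that
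\begin{equation}\label{bot}
\m_R\{|f|>\a\}\lesssim K^\e RM^{s-1}\a^{-2s}W.
\end{equation}
Consider
\[ g=\sum_{\tau\in\D_K}(f_\tau^*)^2=\sum_{\tau\in\D_K}\ \sum_{\g,\g'\subset\tau}(f_\g\overline{f_{\g'}})*w_\tau. \]
The pairs with $|t_\g-t_{\g'}|\lesssim1/N$ contribute at most $C_2M$, for some constant $C_2$. On the Fourier support of $f_\g$ we have $\xi_1=t_\g+O(N^{-1})$ and $\xi_2=\xi_1^2+O(N^{-2})$. So for the other pairs, the first two coordinates of a frequency of $f_\g\overline{f_{\g'}}$ determine $t_\g-t_{\g'}$ and $t_\g+t_{\g'}$ up to $O(1/N)$. These terms are therefore almost orthogonal on each hyperplane $\{x_n=y\}$, and their sum has squared $L^2$ norm $O(NW/K)$ there. It follows that
\[ \m_R\{g>2C_2M\}\lesssim\frac{RNW}{KM^2}\le RM^{s-1}\a^{-2s}W. \]
On the set $\{g\le2C_2M\}$, the bound \eqref{bot} follows from \eqref{W1} with $u_\tau=(f_\tau^*)^2$.
\end{proof}

\subsection{The broad part for large $\a$}

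\begin{proposition}\label{top}
Let $N\ge B$ and $V=N/\a\ge2$. There is a constant $C_{\e,B}$ such that if $0<R\le N^nV^{-C_{\e,B}}$, then
\[ \m_R\{f\text{ is $\a$-broad}\}\lesssim V^\e\a^{-r}M^{\frac r2-1}W. \]
\end{proposition}

\begin{proof}
Let $E$ be a finite, nonempty, $1$-separated set of $\a$-broad points in a slab of thickness $R$. It suffices to bound $\#E$. Let $\mu_0\sim C_*V^{4s+2}$ be a power of $2$, with $C_*$ large. Decompose $f_\g=\sum_{\mu\ge\mu_0}F_\g^\mu$ over dyadic $\mu$, where
\[ F_\g^{\mu_0}=f_\g\cdot(1_{\{\nu_\g\le\mu_0\}}*\phi_\g),\qquad F_\g^\mu=f_\g\cdot(1_{\{\mu/2<\nu_\g\le\mu\}}*\phi_\g)\quad(\mu>\mu_0). \]
Then $|F_\g^\mu|\le|f_\g|$, and $|F_\g^\mu|\lesssim\mu/\nu_\g$ by \eqref{cut}. Passing to a subset of $E$ only decreases $\nu_\g$, so Lemma \ref{select} can be applied to these functions and to subsets of $E$.

\smallskip\noindent\underline{Step 1: wave packets containing many points.}
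For $\mu>\mu_0$,
\begin{equation}\label{few}
\int|F_\g^\mu|^{2s}\le|\{\nu_\g>\mu/2\}|\lesssim N^s\#E/\mu.
\end{equation}
Let $J\in\D_B$ and $\a'=\a\mu^{-1/(8s)}$, and let $E_{\mu,J}=\{x\in E:|F_J^\mu(x)|>\a'\}$. Apply Lemma \ref{select} to this set and to $(F^\mu_\g)_{\g\subset J}$, with $N/\a'$ in place of $V$. By (iii), the sum of those $F_I^\mu$ with $I\subset J$ and $z\in Z_I$ has modulus greater than $\a'/2$ on $E_{\mu,J}\cap Q_z$. So (i), Lemma \ref{local}(a) and H\"older's inequality give
\[ \#E_{\mu,J}\lesssim(V\mu)^{\frac18}\frac{k^{2s-1}}{(\a')^{2s}}\sum_I\sum_{z\in Z_I}(F_I^\mu)^*(z)^{2s}. \]
By (ii) and regularity, the inner sum is $\lesssim k^{-s}\int|F_I^\mu|^{2s}$. Since $N/k$ is at most a fixed power of $V\mu$, Theorem \ref{bdg}, rescaled to $I$, gives
\[ \int|F_I^\mu|^{2s}\lesssim(V\mu)^{\frac18}(N/k)^{s-1}\sum_{\g\subset I}\int|F_\g^\mu|^{2s}. \]
The powers of $k$ cancel. Using \eqref{few}, we obtain
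\[ \#E_{\mu,J}\lesssim(V\mu)^{\frac14}(N/\a')^{2s}\mu^{-1}\#E\le V^{2s+1}\mu^{-\frac12}\#E. \]
If $C_*$ is large, the sets $E_{\mu,J}$ together contain at most half of $E$, and $\sum_{\mu>\mu_0}\mu^{-1/(8s)}\le\frac12$. Therefore $F=F^{\mu_0}$ is $\frac\a2$-broad on a set $E'\subset E$ with $\#E'\ge\frac12\#E$.

\smallskip\noindent\underline{Step 2: the remaining wave packets.}
Apply Lemma \ref{select} to $E'$ and $F$, with $2V$ in place of $V$. By (iii), the sum of the $F_I$ with $z\in Z_I$ is $\frac\a4$-broad on $E'\cap Q_z$. Use (i), then Lemma \ref{local}(b) with $b=\frac r2\ge n$, and then H\"older's inequality with the weights $M_I$. This gives
\[ \#E\lesssim V^{\e/2}k^{\frac r2}\a^{-r}M^{\frac r2-1}\sum_{I:\,M_I>0}M_I^{1-\frac r2}\sum_{z\in Z_I}F_I^*(z)^r. \]
Here $N/k$ is at most a fixed power of $V$, so the hypothesis on $R$ ensures that $R\le k^n$. The $F_\g$ form a normalized family with the same $W_\g$. Hence (ii) and \eqref{hyp} give
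\[ \sum_{z\in Z_I}F_I^*(z)^r\lesssim k^{-s}\la(F_I^*)^r\ra_{k^n}\lesssim V^{\e/2}k^{n-s}M_I^{\frac r2-1}W_I. \]
Since $\frac r2+n-s=0$, the powers of $k$ cancel again.
\end{proof}

\subsection{Families with few blocks}

From now on $R\sim N^{(p-r)/2}$, and $M\le N$ is a power of $2$ unless stated otherwise. A \emph{block} is a dyadic interval consisting of $M$ caps.

\begin{lemma}[Overlap lemma]\label{overlap}
Let $I$ be a block and $u,u'>0$. Let $(f'_\g)$ be another normalized family, with at most $M'$ active caps. Then
\[ \m_R\{|f_I|>u,\ |f'|>u'\}\lesssim\frac Mu\cdot\frac{MM'}{d\,(u')^2}\cdot\m_R\{|f_I|>cu\} \]
with $d=1$. The same holds with any $1\le d\le M$ if the active caps of $f'$ lie in one block at distance at least $d|I|$ from $I$.
\end{lemma}

\begin{proof}
Define $v\in\R^n$ by $P_v(t)=t/|I|$ in the first case, and by $P_v(t)=((t-t_I)^2-t_I^2)/|I|^2$ in the second. Then $|v|_I\le2$, and $v_n=0$ because $n\ge3$. The function $y\mapsto f_\g'(x+yv)$ has Fourier support within $O(|v|_\g)$ of $P_v(t_\g)$. For the active caps, the numbers $|v|_\g$ are comparable to one another and are $\gtrsim d/M$, and the points $P_v(t_\g)$ are $\gtrsim|v|_\g$ apart. Put $\omega(y)=(1+y^2)^{-1}$. Local $L^2$ orthogonality gives
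\[ \int|f'(x+yv)|^2\omega(y)\,dy\lesssim MM'/d\qquad\text{for all }x. \]
We also have $|f_I(x)|\lesssim\int|f_I(x-yv)|\omega(y)dy$ and $|f_I|\le M$. So, with $X=\{|f_I|>cu\}$,
\[ 1_{\{|f_I|>u\}}(x)\lesssim\frac Mu\int1_X(x-yv)\,\omega(y)\,dy. \]
Multiply by $|f'(x)|^2/(u')^2$ and integrate over a slab, which is invariant under translation by $yv$.
\end{proof}

\begin{proposition}\label{blocks}
There are $\delta,c_0>0$ such that the following holds for $1\le A,T\le N^\delta$. If the active caps lie in at most $2T^2$ blocks, and each block contains at most $M/T$ of them, then
\begin{equation}\label{blk}
\m_R\{|f|>M/A\}\lesssim A^{p_1}T^{-c_0}N^nM^{-s-1}W.
\end{equation}
\end{proposition}

\begin{proof}
Put $\a=M/A$, $Y=2AT$ and $c_0=\frac12\min(n,\eta)$. We choose $\delta$ last, so that $N^n/R$ exceeds each fixed power of $Y$ that occurs. If $M$ is at most such a power, then \eqref{blk} follows from the $L^2$ bound in \eqref{hyp}. So we may assume that $M$ also exceeds these powers.

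\smallskip\noindent\underline{Step 1: the active caps lie in an interval of length $Y^{C_3}M/N$, for some fixed $C_3$.}
Cover them by at most two dyadic intervals of length $O(Y^{C_3}M/N)$, and iterate \eqref{bn} starting from these. After $j$ steps of the second kind we reach an interval $I$ with
\[ \a(4n)^{-j}\lesssim|f_I(x)|\le M_I\le N_I\lesssim B^{-j}Y^{C_3}M. \]
Thus $j\lesssim\log Y$, and $(4n)^j\lesssim Y^\e$ if $B$ is large. We never reach an interval with $N_I<B$, since that would force $M\lesssim Y^2$. So at each point where $|f|>\a$, some $f_I$ is $\a'$-broad, where $\a'\sim Y^{-\e}\a$ and $I$ has one of $O(\log Y)$ possible lengths.

Rescale $I$ and apply Proposition \ref{top}. Its hypothesis holds because $N^n/R$ is unchanged by rescaling, while $N_I/\a'$ is at most a fixed power of $Y$. Since $\a'<M_I$, the contribution of $I$ is
\[ \lesssim Y^{C\e}|I|^{-n}\a^{-r}M_I^{\frac r2-1}W_I\lesssim Y^{C'\e}\Big(\frac{M_I}{N_I}\Big)^n\Big(\frac{M_I}M\Big)^\eta A^{p_0}N^nM^{-s-1}W_I. \]
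Both ratios are at most $1$. The first is at most $1/T$ if $N_I\ge M$, and the second is at most $1/T$ if $N_I\le M$. Summing over $I$ and taking $\e$ small, we get \eqref{blk}.

\smallskip\noindent\underline{Step 2: the general case.}
Let $d=Y^{C_4}\le M$, where $C_4$ is large in terms of $n$. Join two of the given blocks if their distance is less than $dM/N$, and call the connected components \emph{chains}. Step 1 applies to each chain, with $C_3=C_4+2$. Put $u=\a/(4T^2)$, and suppose that $|f(x)|>\a$.

If all the blocks with $|f_I(x)|>u$ belong to one chain, then the sum over that chain has modulus greater than $\a/2$ at $x$. These points are controlled by Step 1, summed over the chains.

Otherwise $|f_I(x)|>u$ and $|f_J(x)|>u$ for two blocks at distance at least $d|I|$. Apply Lemma \ref{overlap}, and then apply Step 1 with $T=1$ to the single block $I$. These points contribute
\[ \lesssim T^4d^{-1}(M/u)^{3+p_1}N^nM^{-s-1}W. \]
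Since $M/u\le Y^2$, this is acceptable when $C_4$ is large.
\end{proof}

\subsection{Families which are spread out}

Let $T_*\sim N^{\delta/3}$ be a power of $2$.

\begin{proposition}\label{spread}
If each block contains at most $M/T_*$ active caps, then
\begin{equation}\label{spr}
\la|f|^{2s}\ra_R\lesssim N^{-c}N^nM^{s-1}W.
\end{equation}
\end{proposition}

\begin{proof}
First consider the special case in which the active caps lie in at most $2T_*^2$ blocks. Sum $\a^{2s}\m_R\{|f|>\a\}$ over dyadic $\a$. Use Proposition \ref{blocks} for $\a\ge MN^{-\delta}$, Proposition \ref{mid} for $1\le\a<MN^{-\delta}$, and \eqref{hyp} for $\a<1$. Since $p_0<p_1<2s$ and $R\lesssim N^{n-c}$, this gives \eqref{spr}.

In general, call a dyadic interval $I$ \emph{dense} if $|I|\ge1/K_0$ and $M_I\ge N_I/T_*$. We will split the family into $O(\log^2N)$ parts, each of which satisfies \eqref{spr}.

The first part consists of the caps lying in no dense interval. The corresponding $\theta$ have $M_\theta<N/(K_0T_*)$. By \eqref{hyp} and $|f_\theta|\le M_\theta$,
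\[ \la|f_\theta|^{2s}\ra_R\lessapprox RM_\theta^{n+s-1}W_\theta\le T_*^{-n}N^nM_\theta^{s-1}W_\theta. \]
Multiply by $\chi((x_n-y)/R)$, and apply Theorem \ref{bdg} with $m=n$ and then H\"older's inequality. This gives \eqref{spr} for the first part.

Now fix $\ell$, and consider the maximal dense intervals with $N_I=\ell$. Run through the dyadic intervals $J$ in order of increasing length. Whenever $J$ contains at least $T_*$ of these intervals which have not yet been used, collect them into a \emph{group} with \emph{host} $J$. A group has fewer than $2T_*$ members, because each half of $J$ contained fewer than $T_*$ unused intervals. By maximality, each member satisfies $\ell/T_*\le M_I<2\ell/T_*$. So a group has between $\ell$ and $4\ell$ active caps, and there are at most $M/\ell$ groups. Again by maximality, a dyadic interval of $4\ell$ caps containing a member has fewer than $4\ell/T_*$ active caps. The special case therefore applies to each group $\mathcal G$, with $4\ell$ in place of $M$.

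The groups whose hosts have a given length form one part. Their hosts are distinct and have length at least $1/K_0$. Theorem \ref{bdg} bounds this part by
\[ \lessapprox(M/\ell)^{s-1}\sum_{\mathcal G}N^{-c}N^n\ell^{s-1}W_{\mathcal G}\le N^{-c}N^nM^{s-1}W. \]

For each $\ell$, fewer than $T_*$ intervals are left over, and they form one more part. Each has $\ell\le T_*M_I\le T_*M$, so they are covered by $T_*^2$ blocks. The special case applies to them with the original $M$.
\end{proof}

\section{Proof that the superlevel set estimates imply Theorem \ref{main}}\label{summing}

\subsection{Proof of Theorem \ref{slab}}

Let $f$ be the sum in Theorem \ref{slab}. We cannot afford to pigeonhole, so we decompose $f$ in three ways and add up all the pieces.

First, list the norms $\|a_\g\|_p$ in decreasing order as $b_1\ge b_2\ge\cdots$. For dyadic $M\le N$, let $\mathcal A_M$ be the set of caps whose rank lies in $[M,2M)$.

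Second, split $\mathcal A_M$ into sets $\mathcal A_{M,T}$, for dyadic $1\le T\le T_*$. If $T<T_*$, the set $\mathcal A_{M,T}$ consists of the caps whose block contains more than $M/(2T)$ and at most $M/T$ elements of $\mathcal A_M$. There are at most $2T$ such blocks. The remaining caps form $\mathcal A_{M,T_*}$. In every case $\#\mathcal A_{M,T}\le\min(M,N/T)$.

Third, write $a_\g=\sum_{h\in2^\Z}h\,a_{\g,h}$, where the $a_{\g,h}$ have Fourier support in a fixed dilate of the original box and satisfy
\[ |a_{\g,h}|\le1,\qquad\sum_hh^p\|a_{\g,h}\|_2^2\lesssim\|a_\g\|_p^p. \]
To do this, rescale the box to a unit cube, and let $w$ and $\phi$ be the analogues on $\R^{n-1}$ of the kernels in \S\ref{tools}. Put $\Omega_h=\{ch<(|a_\g|^2*w)^{1/2}\le2ch\}$ and $h\,a_{\g,h}=a_\g\cdot(1_{\Omega_h}*\phi)$. If $c$ is small, regularity bounds $|a_{\g,h}|$ by the convolution of $1_{\Omega_h}$ with a kernel of mass at most $1$. Both properties follow, since $\sum h^p|\Omega_h|\lesssim\|a_\g\|_p^p$.

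The functions $e(P_x(t_\g))a_{\g,h}(\pi_\g x)$ with $\g\in\mathcal A_{M,T}$ form a normalized family. Call its sum $f^{M,T,h}$. For this family $W\le W_{M,h}:=\sum_{\g\in\mathcal A_M}\|a_{\g,h}\|_2^2$. Since $p-s=p/q>1$,
\[ \mathcal B^p:=N^n\sum_{M,h}M^{p-s-1}h^pW_{M,h}\lesssim N^n\sum_M(Mb_M^q)^{p/q}\lesssim N^n\Big(\sum_\g\|a_\g\|_p^q\Big)^{p/q}. \]
So we must show that $\|f\|_{L^p(S)}\lesssim\mathcal B$. On $S$ we have
\begin{equation}\label{layers}
|f|\le2\sum_{M,T,h,A}\frac{hM}A\,1_{U(M,T,h,A)},\qquad U(M,T,h,A)=\{x\in S:|f^{M,T,h}(x)|>M/A\},
\end{equation}
where $A\ge2$ is dyadic. We will use the inequality
\begin{equation}\label{lac}
\Big\|\sum_{l\in2^\Z}l\,1_{X_l}\Big\|_p^p\lesssim\sum_ll^p|X_l|,
\end{equation}
which holds for arbitrary measurable sets $X_l$ because the sum is at most twice the supremum of its terms. Let $A_*=N^{\delta'}$, where $0<\delta'\le\delta/3$ is small compared with the constant $c$ in \eqref{spr}.

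\smallskip\noindent\underline{Case 1: $A>A_*$.}
Fix $M,T,A$. Apply Proposition \ref{bottom}, with $\tilde M=\min(M,N/T)$ as the bound for the number of active caps, and put $\lambda=M/(A\tilde M^{1/2})$. By \eqref{lac}, the sum over $h$ in \eqref{layers} has $L^p$ norm
\[ \lesssim\Big[\max(N/M,T)^{-c}\min(\lambda,\lambda^{-1})^c+N^\e A^{-c}\Big]\mathcal B. \]
The sum of these bounds over $A>A_*$, $T$ and $M$ is $O(\mathcal B)$ if $\e$ is small.

\smallskip\noindent\underline{Case 2: $A\le A_*$ and $T=T_*$.}
By Proposition \ref{spread} and \eqref{lac}, the sum over $h$ has norm $\lesssim(N^{-c}A^{2s-p})^{1/p}\mathcal B$. There are $O(\log^2N)$ pairs $(M,A)$, so the total is $O(\mathcal B)$.

\smallskip\noindent\underline{Case 3: $A\le A_*$ and $T<T_*$.}
Fix $A$ and $T$, and index the terms by $M$ and $l=hM$. Write
\[ U_{M,l}=U(M,T,l/M,A),\qquad\mu_{M,l}=N^nM^{-s-1}W_{M,l/M},\qquad\text{so that}\quad\sum_{M,l}l^p\mu_{M,l}=\mathcal B^p. \]
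Proposition \ref{blocks} gives $|U_{M,l}|\lesssim A^{p_1}T^{-c_0}\mu_{M,l}$. At each point of $U_{M,l}$, some block $I$ has $|f_I^{M,T,l/M}|>M/(2AT)$. Apply Lemma \ref{overlap} with $d=1$, and then Proposition \ref{blocks} to the single block $I$. For $M'>M$, this gives
\[ |U_{M,l}\cap U_{M',l}|\lesssim(AT)^C\frac M{M'}\,\mu_{M,l}. \]
Let $X_{j,l}$ be the set of points which lie in $U_{M,l}$ for at least $j$ values of $M$. If $j\ge2$, each such point lies in some $U_{M,l}\cap U_{M',l}$ with $M'\ge2^{j-1}M$. Therefore
\[ |X_{j,l}|\lesssim\min\big(A^{p_1}T^{-c_0},\ (AT)^C2^{-j}\big)\sum_M\mu_{M,l}\qquad(j\ge1). \]
By \eqref{lac},
\[ \Big\|\sum_{M,l}\frac lA\,1_{U_{M,l}}\Big\|_p\le\frac1A\sum_{j\ge1}\Big\|\sum_ll\,1_{X_{j,l}}\Big\|_p\lesssim\log(AT)\,A^{\frac{p_1}p-1}\,T^{-\frac{c_0}p}\,\mathcal B. \]
Since $p_1<p$, this is summable over dyadic $A$ and $T$. Theorem \ref{slab} is proved.\qed

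\subsection{Proof that Theorem \ref{slab} implies Theorem \ref{main}}\label{last}

Let $f_\g\in L^p(\R^n)$ have Fourier support in the box \eqref{box}. The map $x\mapsto(\pi_\g x,x_n)$ is linear and has determinant $1$. So we can write
\[ f_\g(x)=e(P_x(t_\g))\,a_\g(\pi_\g x,x_n), \]
where $\|a_\g\|_p=\|f_\g\|_p$ and $\widehat{a_\g}$ is supported in $\prod_{j<n}[-CN^{-j},CN^{-j}]\times[-C/R,C/R]$.

Let $R'=R/(4C)$, and put $a_\g^m=a_\g(\cdot,mR')$ for $m\in\Z$. Let $\psi$ be a Schwartz function such that $\widehat\psi$ equals $1$ near $[-\frac14,\frac14]$ and is supported in $[-\frac12,\frac12]$. The sampling theorem and the Plancherel--P\'olya inequality give
\[ a_\g(\cdot,y)=\sum_m\psi(y/R'-m)\,a_\g^m,\qquad\sum_m\|a_\g^m\|_p^p\lesssim R^{-1}\|f_\g\|_p^p. \]
Thus $f=\sum_m\psi(x_n/R'-m)f^m$, where each $f^m=\sum_\g e(P_x(t_\g))a_\g^m(\pi_\g x)$ has the form considered in Theorem \ref{slab}. Apply H\"older's inequality, then Theorem \ref{slab}, and then Minkowski's inequality, which is valid since $q<p$:
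\[ \|f\|_p^p\lesssim\sum_m\int|\psi(x_n/R'-m)|\,|f^m|^p\lesssim N^n\sum_m\Big(\sum_\g\|a_\g^m\|_p^q\Big)^{\frac pq}\lesssim\frac{N^n}R\Big(\sum_\g\|f_\g\|_p^q\Big)^{\frac pq}. \]
This is Theorem \ref{main}, in the form stated in \S\ref{cons}.\qed

\end{document}
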